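\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathcal{N}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Global uniqueness of slowly rotating gaseous stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study connected, uniformly rotating polytropic stars, without assuming symmetry, minimality of the energy or closeness to a known solution. We prove that there is an absolute constant $\tau>0$ such that, for every polytropic index $1\le n<5$, a star whose ratio of kinetic to gravitational energy is below $\tau(5-n)$ is axisymmetric and is determined by its angular velocity and its maximal density. For $1\le n<3$, we also show that the mass and the angular momentum determine the star whenever the angular momentum is small.
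\end{abstract}

\section{Introduction}

A self-gravitating polytropic gas in $\R^3$ is governed by the Euler--Poisson system
\begin{align}\label{EP}
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho v)=0,\\
\rho(\partial_t v+v\cdot\nabla v)+\nabla p=\rho\nabla U,\\
U=\N*\rho,\qquad p=\frac{1}{n+1}\rho^{1+\frac1n},
\end{cases}
\end{align}
where $\N(x):=\frac{1}{4\pi|x|}$ and the physical constants have been scaled out. We consider polytropic indices $1\le n<5$, which correspond to adiabatic exponents $\gamma=1+\frac1n\in(\frac65,2]$.

Write $x=(x',x_3)$. If the gas rotates rigidly with angular velocity $\Omega\ge0$ about a vertical axis $\{x'=a\}$, then in the rotating frame \eqref{EP} becomes $\nabla p=\rho\nabla(U+Z)$, where $Z(x):=\frac{\Omega^2}{2}|x'-a|^2$. By a \emph{star} we mean a nonzero, nonnegative $\rho\in C_c(\R^3)$, together with $\Omega$ and an axis, such that $K:=\{\rho>0\}$ is connected and
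\begin{align}\label{star}
\rho^{\frac1n}=U+Z-c\quad\text{in }K
\end{align}
for some constant $c$. Its mass, angular momentum, kinetic energy and gravitational energy are
\begin{align*}
M:=\int\rho,\qquad J:=\Omega\int|x'-a|^2\rho,\qquad T:=\int\rho Z,\qquad W:=\frac12\int\rho U.
\end{align*}
Translations of the density and the axis preserve \eqref{star}, and so does the scaling
\begin{align}\label{scaling}
\rho(x)\mapsto\lambda^n\rho\big(\lambda^{\frac{n-1}{2}}x\big),\qquad\Omega\mapsto\lambda^{\frac n2}\Omega\qquad(\lambda>0),
\end{align}
with the axis rescaled accordingly. It multiplies $M$ by $\lambda^{\frac{3-n}{2}}$ and $J$ by $\lambda^{\frac{5-2n}{2}}$. It leaves unchanged the ratio $T/W$, which is the usual dimensionless measure of rotation.

For $\Omega=0$, all stars are radially symmetric (see \cite[Theorem 2.2]{CHVY} for a general statement), and they are the Lane--Emden spheres \cite{ChandraBook}. Milne \cite{Milne} and Chandrasekhar \cite{Chandra} computed formally how these are distorted by a slow rotation. Rigorous constructions near the sphere go back to Lichtenstein \cite{Lich} and Heilig \cite{Heilig}, and the range $1<n<5$ was treated by Jang--Makino \cite{JM1,JM2} and Strauss--Wu \cite{SW1}. See \cite{SW2} for global continuation and \cite{LW,Wang} for the stability of these solutions. A second, variational, line of work starts with Auchmuty--Beals \cite{AB}. Uniform rotation was studied in this way by Li \cite{Li}, Chanillo--Li \cite{CL} and McCann \cite{McCann}.

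Much less is known about uniqueness. The implicit function theorem gives uniqueness in a small neighborhood of the sphere, and in \cite{JM1,JM2,SW1} it is applied within a class of symmetric functions. Jang--Seok \cite{JS} proved uniqueness for McCann's binary stars, which are local minimizers of the energy. These results do not address the following question: \emph{are the distorted Lane--Emden spheres the only slowly rotating stars?} To our knowledge this has remained open. The obstacle is the lack of a priori control. A solution of \eqref{star} may have any topology, and it may consist of many lumps of different sizes joined by tenuous gas.

\subsection{Main results}
We answer this question for the two natural meanings of slow rotation: small $T/W$ and small angular momentum.

\subsubsection{Small ratio $T/W$}
Our first theorem holds in the entire range of indices, including the range $n>3$ in which the Lane--Emden sphere does not minimize the energy.

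\begin{theorem}\label{thm1}
There is an absolute constant $\tau>0$ with the following property. Let $1\le n<5$, and consider stars of index $n$ that satisfy
\begin{align}\label{slow}
\frac TW<\tau(5-n).
\end{align}
Every such star is symmetric about a horizontal plane and about its axis of rotation (about some vertical axis if $\Omega=0$). Two such stars with the same $\Omega$ and the same maximal density are translates of each other.
\end{theorem}

\begin{rem}
By \eqref{omegabound} below, $\Omega^2/\max\rho$ is small when $T/W$ is small. Hence, for each $1<n<5$, every star with sufficiently small $T/W$ is one of the solutions of \cite{JM2}, up to translation and scaling. Connectedness cannot be dropped, since $T/W\to0$ for widely separated binaries \cite{McCann,JS}. For $n>5$ there are no slowly rotating stars, because \eqref{cM} and $c>0$ give $T/W>\frac{n-5}{2n+5}$. Our constants come from compactness arguments and are not explicit.
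\end{rem}

The linear dependence on $5-n$ in \eqref{slow} takes the theorem beyond the perturbative regime. When $n$ is close to $5$, the mass is so concentrated that $T/W$ is tiny even if the envelope is strongly flattened. The next theorem makes this precise.

\begin{theorem}\label{thm2}
There are absolute constants $\tau,C>0$ such that no star of index $1\le n<5$ satisfies
\begin{align*}
C(5-n)^3\log\frac{5}{5-n}<\frac TW<\tau(5-n).
\end{align*}
Consequently, if $n$ is sufficiently close to $5$, then Theorem~\ref{thm1} applies to all members of any one-parameter family of stars that contains a non-rotating star and along which $T/W$ is continuous.
\end{theorem}

This agrees with the picture of centrally condensed stars given by Jeans \cite{Jeans} and with the computations of James \cite{James}.

\subsubsection{Small angular momentum}
For $n<3$, the conserved quantities $M$ and $J$ are the natural parameters, and by \eqref{scaling} we may take $M=1$.

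\begin{theorem}\label{thm3}
For each $1\le n<3$ there exists $J_0>0$ such that, for every $0\le J<J_0$, there is at most one star of mass $1$ and angular momentum $J$, up to translations. It has the symmetries stated in Theorem~\ref{thm1}.
\end{theorem}

For $1<n<3$ and small $J$, such a star exists by \cite{SW1}.

\paragraph{Idea of the proof.}
Testing the equation against two linear vector fields shows that, once $\max\rho=1$, the constant $c$, the potential $U$ and the angular velocity are all controlled by $T/W$, whatever the shape of the star. We then take a limit around the densest point. For $n<5$ the limit is surrounded by a sphere of vacuum, and connectedness confines the whole star inside it.

As $n\to5$ the limit is the Aubin--Talenti bubble, and there is no vacuum at a fixed scale. Here we compare two balance laws. The global virial identity gives
\begin{align*}
c\le\Big(\frac{\pi}{32}+o(1)\Big)(5-n),
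\end{align*}
however many bubbles the star may contain. A local virial identity around the densest bubble gives the reverse inequality, with the potential of all the remaining mass as an additional nonnegative term. That potential is therefore negligible, which confines the star. Local Pohozaev identities of this kind are standard for nearly critical elliptic equations \cite{BP,Han,Li95}. Once the star is confined, uniqueness follows from the nondegeneracy of the Lane--Emden solution. Theorem~\ref{thm3} is reduced to the case of small $T/W$ by a third virial identity, in the vertical direction.

\paragraph{Notations.}
For a star we put
\begin{align*}
h:=\rho^{\frac1n},\qquad H:=U+Z-c,\qquad\ep:=5-n.
\end{align*}
The function $H$ is defined on all of $\R^3$. By \eqref{star}, $K$ is a connected component of $\{H>0\}$ and $h=H1_K$. In particular $h$ and $\rho$ are Lipschitz, $H\in C^2$, and
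\begin{align}\label{basic}
\nabla p=\rho\nabla H,\qquad-\Delta H=\rho-2\Omega^2 .
\end{align}
For $1\le n\le5$, we denote by $\theta_n$ the radial solution of $-\Delta\theta=\theta_+^n$ in $\R^3$ with $\theta(0)=1$. It is strictly decreasing in $|x|$, and it changes sign if $n<5$ \cite{ChandraBook}. For $n=5$ we write
\begin{align*}
\Theta:=\theta_5=\Big(1+\frac{|x|^2}{3}\Big)^{-\frac12},\qquad\int\Theta^5=4\pi\sqrt3,\qquad\kappa:=\frac{\int\Theta^6}{\int\Theta^5}=\frac{3\pi}{16}.
\end{align*}
The ball of radius $R$ centered at $y$ is $B_R(y)$, and $B_R:=B_R(0)$. We write $X\lesssim Y$ if $X\le CY$; when we work with a sequence of stars, $C$ is independent of the index $k$, which is often omitted.

\section{Uniqueness for small $T/W$}

In this section we prove Theorems~\ref{thm1} and~\ref{thm2}. We first collect the relations that every star satisfies. The two identities are classical, and the proof of \eqref{omegabound} adapts the Diaz--Weinstein bound for torsional rigidity \cite{DW}.

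\begin{lemma}\label{identities}
For every star, it holds that
\begin{align}
&3\int p=W-2T,\label{virial}\\
&3cM=(5-n)W+(2n+5)T,\label{cM}\\
&h<U\quad\text{and}\quad0\le Z<c\quad\text{in }K,\label{pointwise}\\
&\Omega^2\le\frac{3T}{2(W-2T)}\max\rho.\label{omegabound}
\end{align}
\end{lemma}

\begin{proof}
We may assume $a=0$. Multiply $\nabla p=\rho\nabla H$ by $x$ and integrate. Since $\int\rho\,x\cdot\nabla U=-W$ and $x\cdot\nabla Z=2Z$, we obtain \eqref{virial}. Multiplying \eqref{star} by $\rho$ gives $(n+1)\int p=2W+T-cM$, and \eqref{cM} follows.

The vertical line through a point $x\in K$ meets $\partial K$ at some point $y$. Since $H(y)=0$ and $Z(x)=Z(y)$, we have $h(x)=U(x)-U(y)<U(x)$. By \eqref{star}, this is the same as $Z(x)<c$.

Finally, \eqref{basic} gives $\int\rho|\nabla H|^2=\int p(\rho-2\Omega^2)\le\max\rho\int p$. Hence
\begin{align*}
2\int p=-\int\rho\,(x',0)\cdot\nabla H\le\Big(\int|x'|^2\rho\Big)^{\frac12}\Big(\max\rho\int p\Big)^{\frac12}.
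\end{align*}
Therefore $4\Omega^2\int p\le2T\max\rho$, which is \eqref{omegabound} in view of \eqref{virial}.
\end{proof}

\begin{defi}
A star is \emph{normalized} if $\rho(0)=\max\rho=1$. Its axis need not pass through the origin. A \emph{slow sequence} is a sequence of normalized stars with indices $n_k\in[1,5)$ such that $n_k\to n_\infty\in[1,5]$ and $T_k/(\ep_kW_k)\to0$.
\end{defi}

Any star can be normalized by a translation and \eqref{scaling}. Along a slow sequence, Lemma~\ref{identities} and $\int\rho h=(n+1)\int p$ give
\begin{align}\label{cformula}
\Omega\to0,\qquad c=(1+o(1))\frac{\ep}{n+1}\,\frac{\int\rho h}{\int\rho}\lesssim\ep.
\end{align}
Moreover $U\le h+c\le1+c$ in $K$, hence everywhere by the maximum principle. Since $0\le\rho\le1$, the potentials $U$ are bounded in $C^{1,\frac12}(\R^3)$. This allows us to take local limits.

\begin{lemma}\label{locallimit}
Consider a slow sequence and points $y_k$ with $\liminf h_k(y_k)>0$. Along a subsequence, $H_k(y_k+\cdot)\to H_\infty$ in $C^1_{loc}$ and $h_k(y_k+\cdot)\to h_\infty$ locally uniformly. The set $\{h_\infty>0\}$ is a nonempty union of components of $\{H_\infty>0\}$, on which $h_\infty=H_\infty$, and
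\begin{align*}
H_\infty=\N*h_\infty^{n_\infty}-c_\infty
\end{align*}
for some constant $c_\infty$. If $n_\infty=5$, then $h_\infty=H_\infty=\lambda\Theta(\lambda^2(\cdot-z))$ for some $\lambda\in(0,1]$ and $z\in\R^3$.
\end{lemma}

\begin{proof}
By \eqref{pointwise}, we have $Z(y_k)\le c$ and $|\nabla Z(y_k)|\le\Omega\sqrt{2c}\to0$, while $|\nabla^2Z|\lesssim\Omega^2\to0$. So $Z(y_k+\cdot)$ subconverges to a constant. The bounds on $U$ then give the convergence of $H_k$ to a bounded function, and the convergence of $h_k=H_k1_{K_k}$ by the Arzel\`a--Ascoli theorem. Where $h_\infty>0$ we have $h_\infty=H_\infty$, so the open set $\{h_\infty>0\}$ is relatively closed in $\{H_\infty>0\}$. By Fatou's lemma, $\N*h_\infty^{n_\infty}$ is bounded. Its difference with $H_\infty$ is a bounded harmonic function, hence a constant.

If $n_\infty=5$, then $c\to0$, so $H_\infty=\lim U_k(y_k+\cdot)\ge0$. Being superharmonic and positive at the origin, $H_\infty$ is positive everywhere. Thus $h_\infty=H_\infty$ is a positive solution of $-\Delta H_\infty=H_\infty^5$ in $\R^3$. By Caffarelli--Gidas--Spruck \cite{CGS}, all such solutions are of the form $\lambda\Theta(\lambda^2(\cdot-z))$, and $\lambda\le1$ since $h_\infty\le1$.
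\end{proof}

When $n_\infty<5$, the local limit already describes the whole star.

\begin{lemma}\label{subcritical}
Consider a slow sequence with $n_\infty<5$, and let $R_0$ be a radius at which $\theta_{n_\infty}$ is negative. Along a subsequence, $H_k\to\theta_{n_\infty}$ in $C^1_{loc}$ and $K_k=\{H_k>0\}\cap B_{R_0}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{locallimit} with $y_k=0$, and let $\rho_\infty:=h_\infty^{n_\infty}$. If $c_\infty\le0$, then $H_\infty>0$ everywhere, so $h_\infty=H_\infty$ is a positive solution of $-\Delta H_\infty=H_\infty^{n_\infty}$ in $\R^3$. For $1\le n_\infty<5$ there is no such solution, by Gidas--Spruck \cite{GS}. Hence $c_\infty>0$.

By Lemma~\ref{wiener}, there is a sphere $\partial B_R$ on which $\N*\rho_\infty<c_\infty$. Then $H_k<0$ on $\partial B_R$ for large $k$. Since $K_k$ is connected and contains the origin, $K_k\subset B_R$.

Thus $\rho_\infty$ is Lipschitz, has compact support, and satisfies
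\begin{align*}
\nabla\rho_\infty^{1+1/n_\infty}=(n_\infty+1)\rho_\infty\nabla(\N*\rho_\infty).
\end{align*}
By \cite[Theorem 2.2]{CHVY}, every such nonnegative density is radially non-increasing about some point. Then $H_\infty$ is radial and strictly decreasing about that point, and $h_\infty=(H_\infty)_+$. Since $h_\infty(0)=\max h_\infty=1$, the center is the origin and $H_\infty=\theta_{n_\infty}$.

The radial derivative of $\theta_{n_\infty}$ is negative away from the origin. So, for large $k$, the set $\{H_k>0\}\cap B_{R_0}$ is star-shaped and $H_k<0$ on $\partial B_{R_0}$. This set is therefore the component $K_k$.
\end{proof}

For $n_\infty=5$ the star has a second scale, $1/\ep$, at which it is described by Roche's model of a point mass in a rotating frame. We state this now and prove it in Subsection~\ref{criticalproof}.

\begin{prop}\label{critical}
Consider a slow sequence with $n_\infty=5$. There is $\delta>0$ such that, along a subsequence, $H_k\to\Theta$ in $C^1_{loc}$,
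\begin{align}\label{confinement}
h\le2\Theta\ \text{ in }\R^3,\qquad B_{\delta/\ep}\subset K\subset B_{36/\ep},\qquad\ep^{-3}\Omega^2\to\varpi\in[0,\infty),
\end{align}
and
\begin{align}\label{roche}
\frac1\ep H\Big(\frac x\ep\Big)\to\frac{\sqrt3}{|x|}+\frac\varpi2|x'|^2-\frac{\pi}{32}\quad\text{in }C^1_{loc}(\R^3\setminus\{0\}).
\end{align}
\end{prop}

With these descriptions in hand, we can compare two stars.

\begin{prop}\label{unique}
Let $(\rho_k,\Omega_k)$ and $(\tilde\rho_k,\tilde\Omega_k)$ be slow sequences with the same indices $n_k$. Assume that either
\begin{itemize}
\item[(a)] $\Omega_k=\tilde\Omega_k$, or
\item[(b)] $n_\infty<5$ and $|\Omega_k^2-\tilde\Omega_k^2|\le o(1)\|\rho_k-\tilde\rho_k\|_{L^1}$.
\end{itemize}
Then $\rho_k=\tilde\rho_k$ for all large $k$.
\end{prop}

\begin{proof}
Suppose that $\rho_k\ne\tilde\rho_k$ along a subsequence. We may assume that the conclusions of Lemma~\ref{subcritical} or Proposition~\ref{critical} hold for both sequences. Let
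\begin{align*}
\varphi:=H-\tilde H,\qquad d:=\sup_{K\cup\tilde K}\Theta|\varphi|.
\end{align*}

\textbf{Step 1.} We claim that
\begin{align}\label{difference}
|h-\tilde h|\lesssim\frac d\Theta,\qquad|\rho-\tilde\rho|\lesssim d\,\Theta^{\frac52}.
\end{align}
The second bound follows from the first. Indeed, the supports are uniformly bounded if $n_\infty<5$, and otherwise $|\rho-\tilde\rho|\le n(2\Theta)^{n-1}|h-\tilde h|$ with $n\ge\frac92$.

The first bound is clear in $K\cap\tilde K$, so by symmetry we need only consider $x\in K\setminus\tilde K$. If $n_\infty<5$, then $\tilde H(x)\le0$ by Lemma~\ref{subcritical}, so $h(x)\le\varphi(x)$ and we are done.

Let $n_\infty=5$. Now $x$ could lie in another component of $\{\tilde H>0\}$, and we argue differently. For large $k$, the function $H$ has no local maximum in $K\setminus B_{\delta/\ep}$. Indeed, a sequence of such points $z_k$ would produce a critical point of the limit in \eqref{roche}, which forces $\varpi>0$. But then \eqref{confinement} gives
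\begin{align*}
\Delta H(z_k)=2\Omega^2-\rho(z_k)\ge\varpi\ep^3-C\ep^n>0,
\end{align*}
which is impossible at a local maximum.

For $0<s<h(x)$, the component of $\{h>s\}$ that contains $x$ contains a local maximum of $H$. It therefore meets $B_{\delta/\ep}\subset\tilde K$. Since $x\notin\tilde K$, it also contains a point $y\in\partial\tilde K$, and
\begin{align*}
s<H(y)=\varphi(y)\le\frac{d}{\Theta(y)}\lesssim\frac{d}{\Theta(x)},
\end{align*}
where we used $|y|\le36/\ep$ and $|x|\ge\delta/\ep$. This proves \eqref{difference}. In particular $d>0$.

\textbf{Step 2.} Put $\psi:=\varphi/d$ and $f:=(\rho-\tilde\rho)/d$. Both $H$ and $\tilde H$ have a local maximum at the origin, with value $1$. Hence $\psi(0)=0$, $\nabla\psi(0)=0$, and
\begin{align}\label{representation}
\psi=\N*f-(\N*f)(0)-b\cdot x+\frac{\Omega^2-\tilde\Omega^2}{2d}|x'|^2,\qquad b:=\nabla(\N*f)(0).
\end{align}
The last term vanishes in case (a). In case (b) its coefficient tends to zero by \eqref{difference}, and $K\cup\tilde K$ is uniformly bounded.

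Since $|f|\lesssim\Theta^{5/2}$, the functions $\N*f$ are bounded in $C^{1,\frac12}(\R^3)$. So, along a subsequence, $b\to b_\infty$ and $\psi\to\psi_\infty$ in $C^1_{loc}$, where $\psi_\infty+b_\infty\cdot x$ is bounded. On compact subsets of $\{\theta_{n_\infty}>0\}$ we eventually have $f=(H^n-\tilde H^n)/d$, and on compact subsets of $\{\theta_{n_\infty}<0\}$ we eventually have $f=0$. Therefore
\begin{align*}
-\Delta\psi_\infty=n_\infty\theta_{n_\infty}^{n_\infty-1}1_{\{\theta_{n_\infty}>0\}}\psi_\infty,\qquad\psi_\infty(0)=0,\qquad\nabla\psi_\infty(0)=0.
\end{align*}
Lemma~\ref{nondegeneracy} gives $\psi_\infty=0$, and hence $b_\infty=0$.

Now \eqref{representation} shows that $\Theta|\psi|\lesssim\Theta+o(1)$ on $K\cup\tilde K$, while $\psi\to0$ locally uniformly. Thus $\sup_{K\cup\tilde K}\Theta|\psi|\to0$. This is a contradiction, since the supremum equals $1$.
\end{proof}

We can now deduce the first two theorems.

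\begin{proof}[Proof of Theorem~\ref{thm1}]
There is $\tau>0$ such that two normalized stars with the same $n$ and $\Omega$, both satisfying \eqref{slow}, have the same density. Otherwise, counterexamples for $\tau=1/k$ would have a subsequence that contradicts Proposition~\ref{unique}(a). By \eqref{scaling}, this proves the uniqueness statement.

Let $\rho$ be normalized and satisfy \eqref{slow}, and let $O$ be an orthogonal map that preserves the $x_3$-axis. Then $\rho\circ O$ is a normalized star with the same $\Omega$, $T$ and $W$, so $\rho\circ O=\rho$. In particular $\nabla U(0)=0$. Since also $\nabla H(0)=0$, we get $\Omega^2a=0$. So if $\Omega>0$, the axis of rotation is the axis of symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If the first claim fails, there is a slow sequence with $T_k/W_k>k\ep_k^3\log(5/\ep_k)$. Since $T_k/W_k\to0$, it must have $n_\infty=5$. By Theorem~\ref{thm1} we may take $a=0$, and then Proposition~\ref{critical} yields $W\gtrsim1$ and
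\begin{align*}
T\lesssim\ep^3\int_{B_{36/\ep}}|x|^2\Theta^n\lesssim\ep^3\Big(1+\int_1^{36/\ep}s^{\ep-1}ds\Big)\lesssim\ep^3\log\frac1\ep,
\end{align*}
a contradiction. We may assume that Theorem~\ref{thm1} holds with the same $\tau$. For $n$ close to $5$ the excluded interval is nonempty, and a continuous function that takes the value $0$ cannot cross it.
\end{proof}

\subsection{Proof of Proposition~\ref{critical}}\label{criticalproof}
Throughout this subsection we fix a slow sequence with $n_\infty=5$ and take $k$ large. Lemma~\ref{locallimit} with $y_k=0$ shows that $H$ and $h$ converge locally to $\Theta$. We put
\begin{align*}
c_*:=\frac\kappa6=\frac{\pi}{32}.
\end{align*}
The first lemma is the global half of the argument.

\begin{lemma}\label{upper}
We have $\limsup c/\ep\le c_*$. Moreover, $B_{\delta/\ep}\subset K$ for some fixed $\delta>0$, and $\Omega^2\lesssim\ep^3$.
\end{lemma}

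\begin{proof}
Fix $\eta\in(0,1)$. The functions $w=\lambda\Theta(\lambda^2(\cdot-z))$ with $\lambda\le1$ and $w(0)\ge\eta$ are parametrized by a compact set, and they satisfy $\int w^6=\lambda\kappa\int w^5$. Hence there is $L$ such that, for all of them, $w<\eta$ outside $B_L$ and $\int_{B_L}w^5(w-\kappa-\eta)<0$. By Lemma~\ref{locallimit}, for large $k$ every point $y$ with $h(y)\ge\eta$ satisfies
\begin{align*}
h<\eta\ \text{ on }\{L\le|x-y|\le2L\},\qquad\int_{B_L(y)}\rho(h-\kappa-\eta)<0.
\end{align*}
Choose a maximal set of points $y_j\in\{h\ge\eta\}$ with mutual distances larger than $2L$. The balls $B_L(y_j)$ are disjoint, and by the first property they cover $\{h\ge\eta\}$. Thus $\int\rho(h-\kappa-\eta)\le0$. Since $\eta$ is arbitrary, \eqref{cformula} gives $\limsup c/\ep\le c_*$.

Next, $\rho\ge\frac12$ on a fixed ball around the origin, so $U\gtrsim\Theta$. As $c\lesssim\ep$, we have $H\ge U-c>0$ on $B_{\delta/\ep}$ for a small fixed $\delta$, and this ball lies in $K$. By \eqref{pointwise}, $Z<c$ on it, so $\Omega^2\delta^2\le2c\ep^2\lesssim\ep^3$.
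\end{proof}

The second lemma is the local half. It shows that a bound on the density inside a large ball forces the mass outside that ball to be negligible.

\begin{lemma}\label{neck}
Let $s=s_k\to\infty$ be such that $s\ep$ is bounded and $h\le2\Theta$ in $B_s$. Then
\begin{align}\label{neck1}
s(c-c_*\ep)\to0,\qquad sZ(0)\to0,
\end{align}
and
\begin{align}\label{neck2}
sU(sx)\to\frac{\sqrt3}{|x|}\quad\text{in }C^1_{loc}(\R^3\setminus\{0\}).
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $B:=B_{s/2}$, $U_B:=\N*(\rho1_B)$ and $E:=H-U_B$. Multiplying $\nabla p=\rho\nabla H$ by $2x$ and integrating over $B$, we get
\begin{align*}
6\int_Bp=s\int_{\partial B}p+\int_B\rho U_B-2\int_B\rho\,x\cdot\nabla E.
\end{align*}
Since $\rho U_B=\rho h-\rho E$ and $\rho h=(n+1)p$, this reads
\begin{align}\label{localvirial}
\frac{\ep}{n+1}\int_B\rho h+\int_B\rho\,(E+2x\cdot\nabla E)=s\int_{\partial B}p=O(s^{2-n}).
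\end{align}
We decompose
\begin{align*}
E=\N*(\rho1_{B_s\setminus B})+g+Z-c,\qquad g:=\N*(\rho1_{\R^3\setminus B_s}).
\end{align*}
Since $\rho\lesssim s^{-n}$ in $B_s\setminus B$, the first term contributes $O(s^{2-n})$ to $E+2x\cdot\nabla E$ in $B$. For $x\in B$ we also have
\begin{align*}
&|g(x)-g(0)|+|x||\nabla g(x)|\lesssim\frac{|x|}{s}g(0),\\
&Z+2x\cdot\nabla Z=Z(0)-3\Omega^2a\cdot x'+\tfrac52\Omega^2|x'|^2\ge\tfrac12Z(0)-7\Omega^2|x|^2.
\end{align*}
As $h\le2\Theta$ in $B$ and $n\ge\frac92$, we have
\begin{align*}
\int_B\rho\to\int\Theta^5,\qquad\int_B\rho h\to\int\Theta^6,\qquad\int_B|x|\rho\lesssim1,\qquad\int_B|x|^2\rho\lesssim s^{\frac12}.
\end{align*}
Furthermore $\Omega^2\lesssim\ep^3\lesssim s^{-3}$ by Lemma~\ref{upper}. Multiplying \eqref{localvirial} by $s/\int_B\rho$, we obtain
\begin{align*}
(1+o(1))\,sg(0)+\tfrac12sZ(0)\le s(c-c_*\ep)+o(1).
\end{align*}
The terms on the left are nonnegative, while the upper limit of the right-hand side is at most zero by Lemma~\ref{upper}. This proves \eqref{neck1}, and also $sg(0)\to0$.

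\textbf{Step 2.} Let $u(x):=sU(sx)$ and $\mu(x):=s^3\rho(sx)$, so that $u=\N*\mu$. The measures $\mu1_{B_1}$ converge to $4\pi\sqrt3$ times the Dirac mass at the origin, and $\int_{|y|>1}\N\mu=sg(0)\to0$. Hence $u\to\sqrt3/|x|$ in $L^2_{loc}$, and $\mu\to0$ in $L^1_{loc}(\R^3\setminus\{0\})$.

To improve the convergence, write $-\Delta u=qu$. By \eqref{pointwise}, $0\le q(x)\le s^2h(sx)^{n-1}$. Since $h\le1$ and $\frac32(n-1)\ge n$, we have $q^{3/2}\le\mu$, so $q\to0$ in $L^{3/2}_{loc}(\R^3\setminus\{0\})$.

We now use the iteration of Brezis--Kato \cite{BK}. For $\beta\ge1$ and a cutoff $\chi$ supported away from the origin, testing the equation with $\chi^2u^{2\beta-1}$ and using the Sobolev inequality gives
\begin{align*}
\|\chi u^\beta\|_{L^6}^2\le C_\beta\int|\nabla\chi|^2u^{2\beta}+C_\beta\|q\|_{L^{3/2}(\operatorname{supp}\chi)}\|\chi u^\beta\|_{L^6}^2.
\end{align*}
The last term can be absorbed for large $k$. Taking $\beta=1,3,9,\dots$, we find that $u$ is bounded in $L^m_{loc}(\R^3\setminus\{0\})$ for every $m<\infty$. Therefore $\mu\le s^{3-n}u^n$ tends to zero in all these spaces, and elliptic estimates give \eqref{neck2}.
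\end{proof}

\begin{proof}[Proof of Proposition~\ref{critical}]
Let $\sigma\in(0,\infty]$ be the radius of the largest ball centered at the origin in which $h\le2\Theta$. We know that $\sigma\to\infty$, and we claim that $\ep\sigma\to\infty$. Otherwise Lemma~\ref{neck} applies with $s=\sigma$ along a subsequence. There is a point $x$ with $|x|=\sigma$ and $h(x)=2\Theta(x)$. So $\sigma h(x)\to2\sqrt3$, whereas $\sigma U(x)\to\sqrt3$ by \eqref{neck2}. This contradicts $h<U$.

We may therefore use Lemma~\ref{neck} with $s=1/\ep$. By Lemma~\ref{upper}, $\ep^{-3}\Omega^2\to\varpi$ along a subsequence. Since $Z(0)/\ep\to0$, we have $\ep^{-1}Z(x/\ep)\to\frac\varpi2|x'|^2$ in $C^1_{loc}$. Together with $c/\ep\to c_*$ and \eqref{neck2}, this gives \eqref{roche}.

It remains to prove that $K\subset B_{\Lambda/\ep}$ for $\Lambda:=36$, since $\ep\sigma\to\infty$ then gives $h\le2\Theta$ everywhere. Note that $\sqrt3/\Lambda<c_*/2$. If the inclusion fails along a subsequence, then by connectedness there are points $x_k$ with $|x_k|=\Lambda$ and $x_k/\ep\in K$, and we may assume $x_k\to x$. By \eqref{roche},
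\begin{align*}
\frac\varpi2|x'|^2\ge c_*-\frac{\sqrt3}{\Lambda}>\frac{c_*}{2},\qquad\text{and hence}\qquad\varpi>\frac{c_*}{\Lambda^2}>\frac{\sqrt3}{\Lambda^3}.
\end{align*}
So the limit in \eqref{roche} has a positive derivative along the segment $t\mapsto(tx',x_3)$, $1\le t\le2$. For large $k$, the function $H$ then increases along the segment $\ep^{-1}(tx_k',x_{k,3})$. This segment starts in $K$, so it lies in $K$. At its endpoint $Z/\ep\to2\varpi|x'|^2>2c_*$, which contradicts $Z<c$ in $K$.
\end{proof}

\section{Stars with small angular momentum}

We turn to Theorem~\ref{thm3}. Since $J^2=2T\int|x'-a|^2\rho$, the case to be excluded is a star with $T\sim W$ that is stretched along its axis. We will use Lichtenstein's theorem on the equatorial plane \cite{LichBook}. As we assume no regularity of $\partial K$, we include a proof, based on an infinitesimal form of the continuous Steiner symmetrization used in \cite{CHVY}.

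\begin{lemma}\label{equator}
After a vertical translation, every star is even in $x_3$ and non-increasing in $|x_3|$.
\end{lemma}

\begin{proof}
For $0<\lambda<\rho(x)$, let $m(x,\lambda)$ be the height of the midpoint of the maximal vertical segment through $x$ on which $\rho>\lambda$. By \eqref{star}, $U$ takes the same value at both ends of this segment, so $\partial_3U$ integrates to zero over it. Therefore
\begin{align*}
0&=\int\int_0^{\rho(x)}m(x,\lambda)\,\partial_3U(x)\,d\lambda\,dx\\
&=\frac12\iint\int_0^{\rho(x)}\int_0^{\rho(y)}\big(m(x,\lambda)-m(y,\lambda')\big)\partial_3\N(x-y)\,d\lambda'\,d\lambda\,dy\,dx.
\end{align*}
If $x$ and $y$ run over segments on two different vertical lines, with midpoints at heights $m_1\ne m_2$, then the integral of $(m_1-m_2)\partial_3\N(x-y)$ is strictly negative. Hence $m$ is constant almost everywhere, and the claim follows from the continuity of $\rho$.
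\end{proof}

\begin{lemma}\label{smallJ}
Let $1\le n<3$ and $t_0>0$. Every star with $M=1$ and $T\ge t_0W$ satisfies $J\gtrsim1$, with a constant that depends only on $n$ and $t_0$.
\end{lemma}

\begin{proof}
We may assume that $a=0$ and that $\rho$ is as in Lemma~\ref{equator}. Let $I:=\int|x'|^2\rho$ and $R:=\sqrt{2c}/\Omega$. By \eqref{pointwise}, $K$ lies in the cylinder $\{|x'|<R\}$. By \eqref{cM}, $c\lesssim T$, and hence $R^2\lesssim I$.

For a large $L$ to be chosen, we split $\rho=\rho_1+\rho_2$, where
\begin{align*}
\rho_2(x):=\min\{\rho(x),\rho(x',LR)\},\qquad m:=\int\rho_1.
\end{align*}
Then $\rho_1$ vanishes for $|x_3|\ge LR$, and $\rho_2$ is a superposition of indicator functions of vertical segments of length at least $2LR$.

For such a segment $S$ and any point $x$ of the cylinder, we claim that
\begin{align}\label{segment}
\int_S\frac{|x'-y'|^2}{|x-y|^3}dy_3\le\eta(L)\int_S\frac{dy_3}{|x-y|},\qquad\text{where }\eta(L)\to0\text{ as }L\to\infty.
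\end{align}
If $|x_3-y_3|\ge\sqrt LR$ on $S$, this holds with the constant $4/L$. Otherwise the left-hand side is at most $2$, and the integral on the right is at least $\int_{\sqrt LR}^{LR}\frac{ds}{s+2R}=\log\frac{L+2}{\sqrt L+2}$. This proves \eqref{segment}.

Multiplying $\partial_3p=\rho\partial_3U$ by $x_3$, and using \eqref{virial}, \eqref{segment} and $U\ge c-Z$ in $K$, we obtain
\begin{align*}
\frac W3\ge\int p&=\frac12\iint\rho(x)\rho(y)\N(x-y)\frac{(x_3-y_3)^2}{|x-y|^2}\,dx\,dy\\
&\ge\frac{1-\eta}{2}\int\rho_2U\ge\frac{1-\eta}{2}\big((1-m)c-T\big).
\end{align*}
By \eqref{cM} and $T<W/2$, we have $c-T\ge\frac{5-n}{3}W$ and $c\le\frac52W$. Thus
\begin{align*}
\frac52m\ge\frac{5-n}{3}-\frac{2}{3(1-\eta)}.
\end{align*}
Since $n<3$, we can fix $L$ so that $m\gtrsim1$.

The support of $\rho_1$ has diameter $\lesssim R$, so $W\gtrsim1/R$. Moreover, \eqref{pointwise} gives $(\max\rho)^{1/n}\le\max U\lesssim(\max\rho)^{1/3}$, so $\max\rho\lesssim1$, and then $m\gtrsim1$ forces $R\gtrsim1$. We conclude that $J^2=2TI\gtrsim WR^2\gtrsim R\gtrsim1$.
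\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By Lemma~\ref{smallJ}, $T/W\to0$ as $J\to0$ for stars of mass $1$. So the symmetries follow from Theorem~\ref{thm1}.

Suppose that there are pairs of stars of mass $1$, with the same angular momentum $J_k\to0$, that are not translates of each other. Normalizing them, we get two slow sequences $\rho_k$ and $\tilde\rho_k$, and we may take $a=0$ for both. The quantity $JM^{-\alpha}$, where $\alpha:=\frac{5-2n}{3-n}$, is invariant under \eqref{scaling}. Hence
\begin{align*}
\Omega^2F(\rho)=\tilde\Omega^2F(\tilde\rho),\qquad F(\rho):=\Big(\int|x'|^2\rho\Big)^2\Big(\int\rho\Big)^{-2\alpha}.
\end{align*}
By Lemma~\ref{subcritical}, along a subsequence both densities are supported in a fixed ball and converge to $(\theta_n)_+^n$. Therefore $|\Omega^2-\tilde\Omega^2|\lesssim\Omega^2\|\rho-\tilde\rho\|_{L^1}$. Since $\Omega\to0$, Proposition~\ref{unique}(b) gives $\rho=\tilde\rho$ for large $k$, and then $\Omega=\tilde\Omega$. As $n\ne3$, the scaling parameter is determined by the mass. So the original stars are translates of each other, a contradiction.
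\end{proof}

\appendix
\section{Appendix}

\subsection{The linearized equation}
The following lemma is a form of the known nondegeneracy of the Lane--Emden solution; compare \cite{Heilig,JM1,JM2,SW1}. We need it without symmetry and up to $n=5$.

\begin{lemma}\label{nondegeneracy}
Let $1\le n\le5$ and $V:=n\theta_n^{n-1}1_{\{\theta_n>0\}}$. Suppose that $\psi\in C^1(\R^3)$ is the sum of a bounded function and a linear function, and that
\begin{align*}
-\Delta\psi=V\psi,\qquad\psi(0)=0,\qquad\nabla\psi(0)=0.
\end{align*}
Then $\psi=0$.
\end{lemma}

\begin{proof}
Let $y(s)$ be the coefficient of $\psi$ on $\partial B_s$ along a spherical harmonic of degree $l$. It satisfies
\begin{align*}
-(s^2y')'+l(l+1)y=s^2Vy.
\end{align*}
Near $s=0$, a nonzero solution behaves like a multiple of $s^l$ or $s^{-l-1}$. Since $y=o(s)$, we get $y=0$ for $l\le1$.

Let $l\ge2$, so that $y$ is bounded. The function $w:=-\theta_n'$ is a positive solution of the equation with $l=1$, and $s^2w$ tends to a positive constant at infinity. If $y\ne0$, we may assume that $y>0$ on a maximal interval $(s_1,s_2)$. There the Wronskian $P:=s^2(y'w-yw')$ satisfies
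\begin{align*}
P(s_1)\ge0,\qquad P'=\big(l(l+1)-2\big)yw>0.
\end{align*}
If $s_2<\infty$, this contradicts $P(s_2)=s_2^2y'(s_2)w(s_2)\le0$. If $s_2=\infty$, then $(y/w)'=P/(s^2w^2)\gtrsim s^2$ for large $s$. Hence $y\gtrsim s$, which is again a contradiction.
\end{proof}

\subsection{A lemma on Newtonian potentials}
The last lemma is an elementary instance of Wiener's criterion for thinness at infinity.

\begin{lemma}\label{wiener}
Let $0\le\rho\le1$ and $\int\frac{\rho(y)}{1+|y|}dy<\infty$. For every $A>0$, there is $R>0$ such that $\N*\rho<A$ on $\partial B_R$.
\end{lemma}

\begin{proof}
Suppose that for every positive integer $R$ there is $x_R\in\partial B_R$ with $(\N*\rho)(x_R)\ge A$. Fix $\delta>0$ with $\int_{B_\delta}\N\le A/4$, and let $S_j:=\{2^{j-1}\le|y|\le2^{j+2}\}$.

If $2^j\le R<2^{j+1}$ and $y\notin S_j$, then $|x_R-y|\ge\frac13(R+|y|)$. By dominated convergence, the contribution of $\R^3\setminus S_j$ to $(\N*\rho)(x_R)$ is less than $A/4$ for large $j$. Hence
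\begin{align*}
\frac A2\le\frac{1}{4\pi}\int_{S_j}\frac{\rho(y)}{\max\{\delta,\left||y|-R\right|\}}dy.
\end{align*}
Summing over the $2^j$ integers $R\in[2^j,2^{j+1})$ gives $2^j\lesssim j\int_{S_j}\rho$. Therefore $\sum_j2^{-j}\int_{S_j}\rho=\infty$, which contradicts the assumption on $\rho$.
\end{proof}

\end{document}
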